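\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{question}[proposition]{Question}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{convention}[proposition]{Convention}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{observation}[proposition]{Observation}

\def\ot{\otimes}
\def\co{\mathrm{co}\,}
\def\M{\mathcal{M}}
\def\A{\mathcal{A}}
\def\cO{\mathcal{O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PIdeg}{PIdeg}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[Cosemisimple Hopf actions on PI domains]
{Cosemisimple Hopf algebra actions\\ on PI domains in arbitrary characteristic}
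\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a finite dimensional cosemisimple, but not necessarily
semisimple, Hopf algebra over an algebraically closed field. We prove that
if $H$ acts inner-faithfully on a domain of PI degree $d$, then the
dimension of every simple $H$-comodule divides $d^2$. This answers a
question of Etingof and Walton in every characteristic. We also prove that
$H$ admits such an action for some $d$ if and only if its category of
comodules is group-theoretical.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Etingof and Walton proved that, in characteristic zero, a semisimple Hopf
algebra acts on a commutative domain only through a group algebra
\cite{EW}. Skryabin showed that in characteristic $p$ the same conclusion
holds for every finite dimensional \emph{cosemisimple} Hopf algebra,
semisimple or not \cite{Sk2}. Domains satisfying a polynomial identity (PI
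domains) form the next class to consider. They have many more quantum
symmetries \cite{CE,EN}, and in characteristic $p$ they include the Weyl
algebras and the enveloping algebras of finite dimensional Lie algebras.

Throughout, $\Bbbk$ is an algebraically closed field of characteristic
$p\geq 0$. An action of a Hopf algebra $H$ on an algebra $A$ is
\emph{inner-faithful} when the only Hopf ideal of $H$ that annihilates $A$
is zero. If $H$ is finite dimensional and cosemisimple, then $\PIdeg(H^*)$
is the largest dimension of a simple $H$-comodule.

\begin{question}[{\cite[Question 5.9]{EW}}]
\label{que0.1}
Suppose that a finite dimensional cosemisimple Hopf algebra $H$ acts
inner-faithfully on a domain of PI degree $d$. Is $\PIdeg(H^*)\leq d^2$?
\end{question}

Etingof and Walton work mainly in characteristic zero, and they show that
the proposed bound cannot be lowered. The case $d=1$ is the theorem of
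\cite{EW,Sk2} quoted above. Cuadra and Etingof proved the bound, in any
characteristic, for actions that define a Hopf-Galois extension
\cite[Section 4]{CE}. When $H$ is not semisimple, however, inner-faithful
actions on division algebras can be arbitrarily far from Hopf-Galois, see
Observation \ref{obs5.1}(1). Our first result answers Question
\ref{que0.1} with no further hypothesis.

\begin{theorem}
\label{thm0.2}
Let $H$ be a finite dimensional cosemisimple Hopf algebra acting
inner-faithfully on a domain of PI degree $d$. Then the dimension of every
simple $H$-comodule is nonzero in $\Bbbk$ and divides both $d^2$ and
$\dim H$. In particular, $\PIdeg(H^*)\leq d^2$.
\end{theorem}

A division algebra is called \emph{central} if it is finite dimensional
over its center. Cuadra and Etingof asked which finite dimensional Hopf
algebras act inner-faithfully on a central division algebra
\cite[Question 1.1]{CE}. They treated dual group algebras and twists of
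group algebras, and Etingof and Negron constructed actions of many pointed
Hopf algebras \cite{EN}. We answer this question for cosemisimple Hopf
algebras, in terms of the following notion.

\begin{definition}
\label{def0.3}
A finite dimensional cosemisimple Hopf algebra $H$ is
\emph{group-theoretical} if its fusion category of finite dimensional
comodules is Morita equivalent to ${\rm Vec}_G^{\omega}$ for some finite
group $G$ and some $\omega\in Z^3(G,\Bbbk^{\times})$. The order of $G$ may
be divisible by $p$.
\end{definition}

\begin{theorem}
\label{thm0.4}
For a finite dimensional cosemisimple Hopf algebra $H$, the following are
equivalent.
\begin{enumerate}
\item[(1)] $H$ acts inner-faithfully on a PI domain.
\item[(2)] $H$ acts faithfully on a central division algebra.
\item[(3)] $H$ is group-theoretical.
\end{enumerate}
Under these conditions the antipode of $H$ satisfies $S^2={\rm id}$.
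\end{theorem}

Theorem \ref{thm0.2} shows that the $p$-part of the PI degree does not
contribute to the bound. This extends Skryabin's theorem to many
noncommutative domains.

\begin{corollary}
\label{cor0.5}
Let $p>0$ and let $A$ be a domain whose PI degree is a power of $p$, for
instance a Weyl algebra or the enveloping algebra of a finite dimensional
Lie algebra. Every finite dimensional cosemisimple Hopf algebra acting
inner-faithfully on $A$ is a group algebra.
\end{corollary}

\begin{corollary}
\label{cor0.6}
Let an arbitrary Hopf algebra $H'$ act inner-faithfully on a domain of PI
degree $d$. Then every finite dimensional cosemisimple Hopf subalgebra of
$H'$ is group-theoretical and satisfies the conclusion of Theorem
{\rm\ref{thm0.2}}.
\end{corollary}

\begin{remark}
We indicate how the proofs go and where the ingredients come from.
\begin{enumerate}
\item[(1)]
Let $D$ be the quotient division algebra of the domain. We study the
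centralizer $C$ of $D$ in $D\# H$, an object familiar from Kharchenko's
theory of inner actions. It is an $H$-comodule algebra over the center of
$D$. A rigidity theorem shows that $C$ is a twisted form of a comodule
algebra $E$ over $\Bbbk$. Since $D$ has no finite dimensional
$\Bbbk$-subalgebra other than $\Bbbk$, the automorphism group scheme
$\Gamma$ of $E$ must be as large as possible.
\item[(2)]
The strategy of using a finiteness theorem to show that such an invariant
is constant is due to Etingof and Walton. They, and later Skryabin, applied
it to coideal subalgebras. In characteristic zero the finiteness that we
need follows from Ocneanu rigidity \cite{ENO}. That theory does not cover
non-semisimple $H$, so we give a direct proof [Theorem \ref{thm2.2}].
\item[(3)]
If $H$ is not semisimple, $\Gamma$ need not be reduced and $C$ need not
embed in $D^{\rm op}$. We show that the part of $C$ fixed by the identity
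component $\Gamma^0$ does embed, and that this part still controls all
$H$-comodules [Propositions \ref{pro2.6} and \ref{pro3.4}].
\item[(4)]
Condition (3) of Theorem \ref{thm0.4} is not automatic, by the examples of
Nikshych \cite{Ni}.
\end{enumerate}
\end{remark}

Section \ref{sec1} collects facts on simple comodule algebras. Section
\ref{sec2} contains the rigidity theorem and a description of
group-theoretical Hopf algebras. We prove Theorem \ref{thm0.2} in Section
\ref{sec3} and Theorem \ref{thm0.4} in Section \ref{sec4}. Some examples
and a question are given in Section \ref{sec5}.

\section{Preliminaries and simple comodule algebras}
\label{sec1}

Our references are \cite{Mo} for Hopf algebras, \cite{EGNO} for tensor
categories and \cite{DG} for group schemes. Unadorned tensor products are
over $\Bbbk$. The order of a finite group scheme $\Gamma$ is
$|\Gamma|=\dim \cO(\Gamma)$. When $p=0$, a $p$-group means the trivial
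group.

\begin{convention}
\label{con1.1}
In Sections \ref{sec1}--\ref{sec4}, $H$ is a cosemisimple Hopf algebra of
finite dimension $N$. Comodules are right comodules. In Sections
\ref{sec1} and \ref{sec2}, all comodules and comodule algebras are finite
dimensional.
\end{convention}

If $\Omega\supseteq\Bbbk$ is an algebraically closed field, then
$H\ot\Omega$ is again cosemisimple, and each of its comodules is extended
from $\Bbbk$. We keep the prefix ``$H$-'' when working over $\Omega$.

For a comodule algebra $E$, let $\M_E^H$ be the category of finite
dimensional relative Hopf modules, that is, of right $E$-modules in the
category of comodules. Its morphism spaces are written $\Hom_E^H$. The
space $\Hom_E(M,M')$ of all $E$-linear maps is a comodule whose
coinvariants are $\Hom_E^H(M,M')$, and $\End_E(M)$ is a comodule algebra.
For a comodule $V$ we have
\begin{equation}
\label{E1.1.1}\tag{E1.1.1}
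\Hom_E^H(V\ot E,M)=\Hom^H(V,M).
\end{equation}
A nonzero comodule algebra is \emph{$H$-simple} if it has no nonzero
proper costable ideal. It is \emph{right $H$-simple} if it has no nonzero
proper costable right ideal. We need three results of Skryabin.

\begin{theorem}[{\cite[Proposition 3.7, Theorems 3.5 and 5.2]{Sk1}}]
\label{thm1.2}
Let $L$ be a finite dimensional Hopf algebra and $E$ a finite dimensional
$L$-comodule algebra.
\begin{enumerate}
\item[(1)] If some maximal ideal of $E$ contains no nonzero costable
ideal, then $E$ is $L$-simple.
\item[(2)] Suppose $E$ is $L$-simple. Then every $M\in\M_E^L$ is
projective over $E$, and $M$ is free if $M/MQ$ is free over $E/Q$ for some
maximal ideal $Q$. In particular, $M^{\oplus n}$ is free for some
$n\geq1$.
\item[(3)] If $E$ is $L$-simple and $L$ is semisimple, then $E$ is
semisimple.
\end{enumerate}
\end{theorem}

\begin{lemma}
\label{lem1.3}
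Let $E$ be an $H$-simple comodule algebra.
\begin{enumerate}
\item[(1)] The category $\M_E^H$ is semisimple. Hence $E$ is right
$H$-simple if and only if $E^{\co H}=\Bbbk$.
\item[(2)] $\dim \End_E(M)=(\dim M)^2/\dim E$ for every $M\in\M_E^H$.
\item[(3)] $\sum_M(\dim M)^2=N\dim E$, where $M$ runs over the isomorphism
classes of simple objects of $\M_E^H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $M\to M'$ be an epimorphism. Since $M'$ is projective over $E$,
the comodule map $\Hom_E(M',M)\to\End_E(M')$ is onto. It stays onto after
taking coinvariants, so the epimorphism splits. For the second statement,
note that $\End_E^H(E)=E^{\co H}$.

(2) The formula holds for free modules, and some $M^{\oplus n}$ is free.

(3) By \eqref{E1.1.1}, the multiplicity of $M$ in $H\ot E$ is
$\dim\Hom^H(H,M)=\dim M$.
\end{proof}

\begin{definition}
\label{def1.4}
A right $H$-simple comodule algebra $E$ is \emph{homogeneous} if
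$\End_E(M)\cong E$, as comodule algebras, for every simple $M\in\M_E^H$.
\end{definition}

By Lemma \ref{lem1.3}, if $E$ is homogeneous, then $\M_E^H$ has exactly
$N/\dim E$ simple objects, all of dimension $\dim E$.

Let $\underline{\Aut}^H(E)$ be the affine group scheme of comodule algebra
automorphisms of $E$, and let $\Aut^H(E)$ be its group of $\Bbbk$-points.
We use the Kreimer--Takeuchi theorem \cite[Theorem 8.3.1]{Mo}: for a
coaction of a finite dimensional Hopf algebra, the Galois map is bijective
as soon as it is surjective.

\begin{lemma}
\label{lem1.5}
Let $E$ be right $H$-simple and let $\Gamma$ be a closed subgroup scheme
of $\underline{\Aut}^H(E)$, with coaction $\delta:E\to E\ot\cO(\Gamma)$.
Then $\Gamma$ is finite and $|\Gamma|\leq\dim E$, with equality if and only
if $E^{\Gamma}=\Bbbk$. In the case of equality the following hold.
\begin{enumerate}
\item[(1)] The map $\beta:E\ot E\to E\ot\cO(\Gamma)$,
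$a\ot b\mapsto\delta(a)(b\ot1)$, is bijective, and $E\cong\cO(\Gamma)$ as
a $\Gamma$-module.
\item[(2)] $\Gamma^0$ is diagonalizable, its character group is a
$p$-group, and $|\Gamma/\Gamma^0|$ is nonzero in $\Bbbk$.
\item[(3)] If $\Gamma$ is reduced, then $E$ is a semisimple algebra.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard $E\ot\cO(\Gamma)$ as a direct sum of copies of the simple Hopf
module $E$. Then $\beta$ is a morphism of Hopf modules, so its image is
$E\ot U$ for a finite dimensional subspace $U\subseteq\cO(\Gamma)$. This
$U$ is the span of the matrix coefficients of the $\Gamma$-module $E$, so
it is a subcoalgebra containing $1$. Moreover,
$$E\ot U^2=\delta(E)(E\ot1)(1\ot U)=\delta(E)(E\ot U)
=\delta(E)\delta(E)(E\ot1)=E\ot U.$$
Thus $U$ is a finite dimensional subbialgebra, and therefore a Hopf
subalgebra. Since $\Gamma$ acts faithfully, $U=\cO(\Gamma)$. So $\beta$ is
onto and $|\Gamma|\leq\dim E$.

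By the Kreimer--Takeuchi theorem, $\beta$ induces a bijection on
$E\ot_{E^\Gamma}E$. Hence $E^{\Gamma}=\Bbbk$ implies $|\Gamma|=\dim E$.
Conversely, if $|\Gamma|=\dim E$, then $\beta$ is injective. It kills
$x\ot1-1\ot x$ for every $x\in E^{\Gamma}$, so $E^{\Gamma}=\Bbbk$.

(1) The bijection $\beta$ is $\Gamma$-linear when $\Gamma$ acts on the
first factor of $E\ot E$ and on the second factor of $E\ot\cO(\Gamma)$.
Now apply the Krull--Schmidt theorem.

(2) By (1), the algebra map $\cO(\Gamma)^*\to\End^H(E)$ is injective. By
(1) and \eqref{E1.1.1}, $\dim\End^H(E)=\dim\Hom_E^H(E\ot E,E)=|\Gamma|$.
So $\cO(\Gamma)^*\cong\End^H(E)$ is semisimple. The assertion is now
Nagata's theorem on linearly reductive group schemes
\cite[IV, \S3, 3.6]{DG}.

(3) The Jacobson radical $J$ of $E$ is $\Gamma$-stable, so $\beta$ maps
$J\ot E+E\ot J$ into $J\ot\cO(\Gamma)$. Comparing dimensions gives
$E\ot J\subseteq J\ot E$. Since $J\neq E$, this forces $J=0$.
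\end{proof}

\section{Rigidity and group-theoretical Hopf algebras}
\label{sec2}

If $E^{\co H}=\Bbbk$, let $\lambda:E\to\Bbbk$ be the projection onto the
trivial isotypic component.

\begin{lemma}
\label{lem2.1}
For a comodule algebra $E$ with $E^{\co H}=\Bbbk$, the following are
equivalent.
\begin{enumerate}
\item[(a)] $E$ is right $H$-simple.
\item[(b)] The bilinear form $(a,b)\mapsto\lambda(ab)$ is nondegenerate.
\item[(c)] $E$ has no nonzero costable ideal of square zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(a)$\Rightarrow$(b). The set $\{a\mid\lambda(aE)=0\}$ is a proper costable
right ideal.

(b)$\Rightarrow$(c). A proper costable ideal $J$ has no nonzero
coinvariants. So $\lambda(JE)=\lambda(J)=0$, and $J=0$.

(c)$\Rightarrow$(a). For each maximal ideal $Q$ let $Q'$ be the largest
costable ideal inside $Q$. By Theorem \ref{thm1.2}(1), $E/Q'$ is
$H$-simple. The intersection of the $Q'$ is costable and nilpotent, so it
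is zero by (c). By the Chinese remainder theorem, $E$ is a product of
$H$-simple comodule algebras. There is only one factor because
$E^{\co H}=\Bbbk$. Now use Lemma \ref{lem1.3}(1).
\end{proof}

\begin{theorem}
\label{thm2.2}
Let $\Omega\supseteq\Bbbk$ be an algebraically closed field. Every right
$H$-simple comodule algebra over $\Omega$ is isomorphic to $E\ot\Omega$
for a right $H$-simple comodule algebra $E$ over $\Bbbk$.
\end{theorem}

\begin{proof}
The underlying comodule of the given algebra is $W\ot\Omega$, where
$W=\Bbbk1\oplus W_+$ and $W_+^{\co H}=0$. Let $X$ be the reduced affine
$\Bbbk$-scheme of colinear associative multiplications $\mu$ on $W$ with
identity element $1$. The group $G$ of comodule automorphisms of $W_+$ is
a product of general linear groups. It acts on $W$, fixing $1$, and it
acts on $X$ by $(g\mu)(a,b)=g\mu(g^{-1}a,g^{-1}b)$.

Let $\Delta(\mu)$ be the determinant of the form $\lambda\circ\mu$ in a
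fixed basis, and put $Y=\{\Delta\neq0\}\subseteq X$. By Lemma
\ref{lem2.1}, the points of $Y$ over $\Bbbk$ or over $\Omega$ are exactly
the right $H$-simple structures. We claim that $G$ has finitely many
orbits on $Y$.

We use geometric invariant theory, which is valid for $G$ in every
characteristic \cite{MFK}. Let
$$\mathcal R=\bigoplus_{n\geq0}\mathcal R_n,\qquad
\mathcal R_n=\{f\in\Bbbk[X]\mid f(g\mu)=\det(g)^{-2n}f(\mu)\}.$$
This algebra is finitely generated, and $\Delta\in\mathcal R_1$. If $g$ is
the scalar $t^{-1}$ on $W_+$, then as $t\to0$ every $g\mu$ tends to the
multiplication with $W_+W_+=0$. Hence $\mathcal R_0=\Bbbk$, and
$\Proj\mathcal R$ is projective.

Suppose $\Delta(\mu)=0$. By Lemma \ref{lem2.1}, $(W,\mu)$ has a costable
ideal $J\neq0$ with $J^2=0$. Necessarily $J\subseteq W_+$. Let $g_t\in G$
be the scalar $t$ on $J$ and the identity on a comodule complement of $J$
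in $W_+$. Because $J$ is an ideal of square zero, $g_t\mu$ is polynomial
in $t$. For $f\in\mathcal R_n$ we have
$f(g_t\mu)=t^{-2n\dim J}f(\mu)$. Therefore $f(\mu)=0$ when $n>0$.

It follows that the semistable locus of $X$ is $Y$. The quotient map from
the semistable locus to $\Proj\mathcal R$ is surjective, so
$\Proj\mathcal R=\Spec\Bbbk[Y]^G$. This scheme is both projective and
affine, hence finite. By Lemma \ref{lem1.5}, all stabilizers of points of
$Y$ are finite. So all orbits in $Y$ have the same dimension, and all are
closed in $Y$. Each fiber of $Y\to\Spec\Bbbk[Y]^G$ contains just one
closed orbit, and the claim follows.

Thus finitely many orbit maps, based at $\Bbbk$-points, give a surjective
morphism $\coprod G\to Y$. It is also surjective on $\Omega$-points, which
proves the theorem.
\end{proof}

\begin{definition}
\label{def2.3}
An \emph{admissible pair} $(B,F)$ consists of a homogeneous comodule
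algebra $B$ and a subgroup $F\subseteq\Aut^H(B)$ with $|F|=\dim B$.
\end{definition}

For such a pair, Lemma \ref{lem1.5} shows that $F=\Aut^H(B)$, that
$B^F=\Bbbk$, that $B$ is semisimple, and that $|F|\neq0$ in $\Bbbk$. Also
$|F|$ divides $N$, since $N/|F|$ is the number of simple objects of
$\M_B^H$.

\begin{proposition}
\label{pro2.4}
$H$ is group-theoretical if and only if it has an admissible pair.
\end{proposition}

\begin{proof}
We use the following facts from
\cite[Sections 7.10--7.12 and 7.16]{EGNO}. The indecomposable semisimple
module categories over the category of $H$-comodules are, up to
equivalence, the categories $\M_B^H$ with $B$ right $H$-simple. The dual
of $\M_B^H$ is, up to the order of tensor factors, the category
$\mathcal E$ of $B$-bimodules in $H$-comodules. It is a finite tensor
category of Frobenius--Perron dimension $N$. Consequently $\mathcal E$ has
the form ${\rm Vec}_G^\omega$ if and only if it has $N$ isomorphism
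classes of invertible objects.

An invertible object of $\mathcal E$ is the same thing as a simple object
$M\in\M_B^H$ together with a comodule algebra isomorphism
$B\to\End_B(M)$. Here we use Morita theory and the fact that $M$ is a
progenerator over $B$ [Theorem \ref{thm1.2}(2)]. The automorphisms of $M$
are scalars. So the number of invertible objects is $t_0\,|\Aut^H(B)|$,
where $t_0$ counts the simple $M$ with $\End_B(M)\cong B$. By Lemma
\ref{lem1.3}, $t_0\leq N/\dim B$, with equality exactly when $B$ is
homogeneous. By Lemma \ref{lem1.5}, $|\Aut^H(B)|\leq\dim B$. Hence the
number of invertible objects is $N$ if and only if $(B,\Aut^H(B))$ is
admissible.
\end{proof}

The next statement is a form of the usual dimension formula in a
group-theoretical category. We prove it because $p$ may divide $N$.

\begin{proposition}
\label{pro2.5}
If $(B,F)$ is an admissible pair, then the dimension of every simple
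comodule $V$ divides $|F|$.
\end{proposition}

\begin{proof}
Choose a simple summand $M$ of $V\ot B$. By \eqref{E1.1.1}, $V$ is a
direct summand of the comodule $M$. Let $r$ be its multiplicity.

For $f\in F$, let $M^f$ be the comodule $M$ with the action
$m\ast b=mf(b)$. By Lemma \ref{lem1.5}(1), the map
$a\ot b\mapsto(af(b))_{f\in F}$ is a bijection $B\ot B\to B^{\oplus|F|}$.
Applying $M\ot_B-$ gives an isomorphism of Hopf modules
\begin{equation}
\label{E2.5.1}\tag{E2.5.1}
M\ot B\cong\bigoplus_{f\in F}M^f.
\end{equation}
Since $V\ot B$ is a summand of $M\ot B$, its simple summands are among the
$M^f$. Each $M^f$ occurs in $V\ot B$ with multiplicity
$\dim\Hom^H(V,M^f)=r$, and has dimension $\dim B$. Therefore
$$\dim V=r\,[F:F_M],\qquad\text{where } F_M=\{f\in F\mid M^f\cong M\}.$$
By \eqref{E1.1.1} and \eqref{E2.5.1},
$\End^H(M)=\bigoplus_f\Hom_B^H(M^f,M)$. This is a twisted group algebra of
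$F_M$, and $r$ is the dimension of one of its simple modules. As
$|F_M|\neq0$ in $\Bbbk$, Schur's theorem on the degrees of projective
representations shows that $r$ divides $|F_M|$.
\end{proof}

The following proposition removes the infinitesimal part of the
automorphism group scheme.

\begin{proposition}
\label{pro2.6}
Let $E$ be homogeneous, let $\Gamma=\underline{\Aut}^H(E)$, and suppose
that $E^{\Gamma}=\Bbbk$. Then $B=E^{\Gamma^0}$ and $F=\Gamma/\Gamma^0$
form an admissible pair.
\end{proposition}

\begin{proof}
By Lemma \ref{lem1.5}, $\Gamma^0$ is diagonalizable, and its character
group $P$ is a $p$-group. So $E=\bigoplus_{\chi\in P}E_\chi$ is graded by
subcomodules, with identity component $B$. Since $E\cong\cO(\Gamma)$ as a
$\Gamma$-module, every $E_\chi$ is nonzero and $B$ is the regular
representation of $F$. Thus $F$ acts faithfully on $B$ and $|F|=\dim B$.

The costable right ideal $E_\chi E$ equals $E$, so the grading is strong.
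If $I$ is a nonzero costable right ideal of $B$, then $IE=E$, and taking
identity components gives $I=B$. So $B$ is right $H$-simple.

Let $M\in\M_B^H$ be simple. We must show that $\End_B(M)\cong B$. Each
$E_\chi$ is an invertible $B$-bimodule in comodules, so
$M_\chi=M\ot_BE_\chi$ is simple. Put $Y=M\ot_BE=\bigoplus_\chi M_\chi$.
Then
\begin{equation}
\label{E2.6.1}\tag{E2.6.1}
\End_E(Y)=\Hom_B(M,Y)=\bigoplus_{\chi\in P}\Hom_B(M,M_\chi)
\end{equation}
is an algebra grading by subcomodules, with identity component
$\End_B(M)$. No component is zero, because some $M^{\oplus n}$ is free.

Take coinvariants in \eqref{E2.6.1}. We find that $\End_E^H(Y)$ is a
twisted group algebra of the $p$-group $P_M=\{\chi\mid M_\chi\cong M\}$.
Since $H^2(P_M,\Bbbk^\times)=0$, it is the local algebra $\Bbbk P_M$. It
is also semisimple by Lemma \ref{lem1.3}(1). Hence it is $\Bbbk$, and $Y$
is simple.

By homogeneity, $\End_E(Y)\cong E$. Through this isomorphism,
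\eqref{E2.6.1} becomes a second $P$-grading of the comodule algebra $E$,
that is, a homomorphism $\Gamma^0\to\Gamma$. Its kernel is trivial, since
all components are nonzero. Its image is connected of order $|\Gamma^0|$,
so the image is $\Gamma^0$. The identity component of the second grading
is therefore $E^{\Gamma^0}=B$, as required.
\end{proof}

\section{$H$-actions on PI domains}
\label{sec3}

Let $A$ be a domain of PI degree $d$. By Posner's theorem it has a
quotient division algebra $D$, of dimension $d^2$ over its center. An
inner-faithful $H$-action on $A$ extends to an inner-faithful action on
$D$, see \cite[Theorem 2.2]{SV} and \cite[Lemma 3.1]{CEW}.

\begin{convention}
\label{con3.1}
We fix the following data for this section.
\begin{enumerate}
\item[(1)] $H$ acts inner-faithfully on a division algebra $D$ with center
$Z$, and $\dim_ZD=d^2$. We do not assume that $Z$ is $H$-stable.
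\item[(2)] $\Omega$ is an algebraic closure of $Z$.
\item[(3)] $D\#H$ is a comodule algebra through its second factor, and $C$
is the centralizer of $D$ in $D\#H$.
\end{enumerate}
\end{convention}

Since $D$ consists of coinvariants, $C$ is a subcomodule of $D\#H$. It is
a $Z$-algebra with $Z$-linear coaction, and $C^{\co H}=Z$.

The algebra $D\#H$ acts on $D$ by $(a\#h)\cdot x=a(h\cdot x)$. For
$c\in C$ put $\eta(c)=c\cdot1$. Then $c\cdot x=x\,\eta(c)$ for all
$x\in D$, so
$$\eta:C\longrightarrow D^{\rm op}$$
is a homomorphism of $Z$-algebras. Inner-faithfulness is used only in the
next lemma.

\begin{lemma}
\label{lem3.2}
If $U\subseteq C$ is a costable $\Bbbk$-subalgebra of finite dimension
over $\Bbbk$, then $U=\Bbbk$.
\end{lemma}

\begin{proof}
The algebra $\eta(U)$ is a finite dimensional domain over $\Bbbk$, so it
equals $\Bbbk$. Every $u\in D\#H$ satisfies
$u=\sum(u_{(0)}\cdot1)\#u_{(1)}$. It follows that $U\subseteq1\#H$. Thus
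$U$ is a right coideal subalgebra of $H$, and it acts on $D$ through the
character $\eta|_U=\varepsilon|_U$.

Let $U^+=U\cap\ker\varepsilon$. For $u\in U^+$ we have
$\Delta(u)-1\ot u\in U^+\ot H$. So $HU^+H$ is a biideal, and it is a Hopf
ideal because $H$ is finite dimensional. It annihilates $D$. Hence
$U^+=0$.
\end{proof}

\begin{proposition}
\label{pro3.3}
There is a finite dimensional homogeneous comodule algebra $E$ over
$\Bbbk$ with $C\ot_Z\Omega\cong E\ot\Omega$ as comodule algebras over
$\Omega$.
\end{proposition}

\begin{proof}
\emph{Step 1: a finite dimensional quotient.}
Let $H$ act $\Omega$-linearly on $D\ot\Omega$. The kernel $Q$ of
$D\ot\Omega\to D\ot_Z\Omega$ has finite codimension over $\Omega$, and so
does the $H$-stable ideal $\{a\mid H\cdot a\subseteq Q\}$. Hence
$D\ot\Omega$ has a nonzero quotient module algebra $R$ that is finite
dimensional over $\Omega$ and has no nonzero proper $H$-stable ideal.
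Theorem \ref{thm1.2}(3), with $L=H^*\ot\Omega$, shows that $R$ is
semisimple.

Write $R=R_1\times\cdots\times R_t$ with $R_i$ simple. The field $Z$ maps
to the center of $R_i$ by a $\Bbbk$-embedding $\sigma_i:Z\to\Omega$. Then
$R_i$ is a quotient of the simple algebra $D\ot_{Z,\sigma_i}\Omega$, so
$$R_i=D\ot_{Z,\sigma_i}\Omega\cong M_d(\Omega).$$
Let $e_i$ be the identity of $R_i$, and let $f_i\in R_i$ be a primitive
idempotent.

\emph{Step 2: corners of the smash product.}
Put $T=R\#H$ and $E_i=f_iTf_i$. Taking coinvariants is an equivalence from
$\M_T^H$ to the category of finite dimensional right $R$-modules
\cite[Theorem 8.5.6]{Mo}. So the simple objects of $\M_T^H$ are
$f_1T,\dots,f_tT$. A costable ideal of $T$ is generated by its
coinvariants, which form an $H$-stable ideal of $R$. Thus $T$ is
$H$-simple, and $Tf_1T=T$. Hence $M\mapsto Mf_1$ is an equivalence
$\M_T^H\to\M_{E_1}^H$. We conclude that $E_1$ is right $H$-simple, that
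its simple Hopf modules are the $f_iTf_1$, and that
\begin{equation}
\label{E3.3.1}\tag{E3.3.1}
\End_{E_1}(f_iTf_1)\cong E_i.
\end{equation}

\emph{Step 3: the corners are scalar extensions of $C$.}
We claim that
\begin{equation}
\label{E3.3.2}\tag{E3.3.2}
E_i\cong C\ot_{Z,\sigma_i}\Omega
\end{equation}
as comodule algebras. Let $C_i$ be the set of elements of $Te_i$ that
commute with the image of $D$. They commute with all of $R$, and in
particular with $e_i$. So $C_i$ is the centralizer in $e_iTe_i$ of the
matrix algebra $R_i$. Since $R_i$ consists of coinvariants, multiplication
by $f_i$ is an isomorphism of comodule algebras $C_i\to E_i$.

View $D\#H$ as a right $Z$-module, and consider
$$(D\#H)\ot_{Z,\sigma_i}\Omega\longrightarrow Te_i,\qquad
u\ot\omega\longmapsto\omega\,\bar u\,e_i,$$
where $\bar u$ is the image of $u$ in $T$. A basis of $H$ is a basis of
the right $D$-module $D\#H$ and of the right $R$-module $T$. So this map
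is bijective. It is colinear and is a map of $D$-bimodules. As a
$D$-bimodule, its source is a direct sum of copies of $D\#H$, indexed by a
basis of $\Omega$ over $\sigma_i(Z)$. Hence it restricts to a bijection
$C\ot_{Z,\sigma_i}\Omega\to C_i$. This restriction is multiplicative
because the image of $C$ commutes with $e_i$. The claim follows.

\emph{Step 4: descent to $\Bbbk$.}
By \eqref{E3.3.2}, $\dim_ZC<\infty$. Condition (b) of Lemma \ref{lem2.1}
is unaffected by field extensions. It holds for $E_1$, so it holds for
$C$, and therefore for $C\ot_Z\Omega$. By Theorem \ref{thm2.2},
$C\ot_Z\Omega\cong E\ot\Omega$ with $E$ right $H$-simple over $\Bbbk$.

Each $\sigma_i$ extends to a $\Bbbk$-embedding $\Omega\to\Omega$.
Extending scalars along it and using \eqref{E3.3.2}, we get
$E_i\cong E\ot\Omega$ for all $i$. By \eqref{E3.3.1}, $E\ot\Omega$ is
homogeneous. If $M\in\M_E^H$ is simple, then so is $M\ot\Omega$. Hence
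$\End_E(M)$ and $E$ become isomorphic over $\Omega$. The isomorphisms
between them form a nonempty $\Bbbk$-scheme of finite type, which has a
$\Bbbk$-point. So $E$ is homogeneous.
\end{proof}

\begin{proposition}
\label{pro3.4}
$H$ has an admissible pair $(B,F)$ such that $|F|$ divides $d^2$.
\end{proposition}

\begin{proof}
Fix an isomorphism $\varphi:E\ot\Omega\to C\ot_Z\Omega$ as in Proposition
\ref{pro3.3}, and put $\Gamma=\underline{\Aut}^H(E)$. The elements
$x\in E$ with $\varphi(x\ot1)\in C\ot1$ form a costable subalgebra of $E$,
which $\varphi$ embeds in $C$. By Lemma \ref{lem3.2},
\begin{equation}
\label{E3.4.1}\tag{E3.4.1}
\{x\in E\mid\varphi(x\ot1)\in C\ot1\}=\Bbbk.
\end{equation}

Let $\Omega_2=\Omega\ot_Z\Omega$. Extending $\varphi$ along the two maps
$\Omega\to\Omega_2$ gives isomorphisms
$\varphi_1,\varphi_2:E\ot\Omega_2\to C\ot_Z\Omega_2$, and
$\varphi_1^{-1}\varphi_2\in\Gamma(\Omega_2)$. If $x\in E^\Gamma$, then
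$\varphi_1(x\ot1)=\varphi_2(x\ot1)$. By faithfully flat descent,
$\varphi(x\ot1)\in C\ot1$. So $E^\Gamma=\Bbbk$ by \eqref{E3.4.1}.
Proposition \ref{pro2.6} now gives the admissible pair $B=E^{\Gamma^0}$,
$F=\Gamma/\Gamma^0$.

Since $\Gamma^0$ is normal, $B$ is $\Gamma$-stable. Thus
$\varphi_1(B\ot\Omega_2)=\varphi_2(B\ot\Omega_2)$. By descent again, there
is a $Z$-subalgebra $C_0\subseteq C$ with
$$\varphi(B\ot\Omega)=C_0\ot_Z\Omega.$$
The algebra $C_0$ is semisimple because $B\ot\Omega$ is. A central
idempotent of $C_0$ corresponds to a central idempotent of $B\ot\Omega$.
The latter lies in $B$, since $B$ is a product of matrix algebras over
$\Bbbk$. By \eqref{E3.4.1} it is $0$ or $1$. Hence $C_0$ is simple, and
$\eta$ is injective on $C_0$. So $\eta(C_0)$ is a division subalgebra of
$D^{\rm op}$ containing $Z$, and $|F|=\dim_ZC_0$ divides $d^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.2}]
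Extend the action to the quotient division algebra, and take $(B,F)$ from
Proposition \ref{pro3.4}. The number $|F|$ divides $d^2$ and $N$, and it
is nonzero in $\Bbbk$. Apply Proposition \ref{pro2.5}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor0.5}]
By Theorem \ref{thm0.2}, all simple comodules are one-dimensional. A
cosemisimple Hopf algebra with this property is a group algebra. The two
kinds of algebras named in the statement are domains, and each is free of
$p$-power rank over a central polynomial subalgebra. So their PI degrees
are powers of $p$.
\end{proof}

\section{Construction of actions}
\label{sec4}

In this section we fix an admissible pair $(B,F)$. We first construct an
action of $H$ on a product of matrix algebras. Twisting by a generic
torsor then turns this product into a division algebra.

Let $M_1=B,M_2,\dots,M_t$ be the simple objects of $\M_B^H$, and put
$$M=M_1\oplus\cdots\oplus M_t,\qquad \A=\End_B(M).$$
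Then $K=\A^{\co H}$ is spanned by the projections $e_1,\dots,e_t$ onto the
summands. We identify $e_1\A e_1$ with $B$ and $e_j\A e_1$ with $M_j$. The
algebra $\A$ is Morita equivalent to $B$, so it is semisimple.

\begin{lemma}
\label{lem4.1}
The comodule algebra $\A$ has the following properties.
\begin{enumerate}
\item[(1)] The extension $K\subseteq\A$ is $H$-Galois.
\item[(2)] $\Aut^H(\A)$ permutes the $e_j$ transitively. Every $f\in F$ is
the restriction of an element of $\Aut^H(\A)$ fixing $e_1$.
\item[(3)] An element of $\Aut^H(\A)$ that is the identity on $B$ is
conjugation by some $z\in K^\times$ with $ze_1=e_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The functor $-\ot_{\A}M$ is an equivalence $\M_{\A}^H\to\M_B^H$
sending $e_j\A$ to $M_j$. So every object of $\M_{\A}^H$ is generated by
its coinvariants. For the Hopf module $\A\ot H$, this says that the Galois
map $a\ot b\mapsto\sum ab_{(0)}\ot b_{(1)}$ is onto. Apply the
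Kreimer--Takeuchi theorem.

(2) Since $B$ is homogeneous, $M_j$ can be made into an invertible
$B$-bimodule in comodules. The autoequivalence $-\ot_BM_j$ permutes the
simple objects and sends $M_1$ to $M_j$. An isomorphism $M\ot_BM_j\cong M$
then gives an automorphism of $\A$ sending $e_1$ to $e_j$.

Twisting by $f\in F$ also permutes the simple objects, and it fixes the
class of $M_1$. So there is a colinear $f$-semilinear bijection $M\to M$
that equals $f$ on $M_1$ and permutes the other summands. Conjugation by
this bijection is the required automorphism.

(3) Such an automorphism $a$ restricts to isomorphisms
$e_j\A e_1\to a(e_j)\A e_1$ of simple objects of $\M_B^H$. So
$a(e_j)=e_j$, and $a$ is a scalar $z_j$ on $e_j\A e_1$, with $z_1=1$. Put
$z=\sum z_je_j$. For $x\in\A$ and $y\in\A e_1$ we get $a(x)zy=zxy$. Since
$\A e_1=M$ is a faithful $\A$-module, $a(x)=zxz^{-1}$.
\end{proof}

Write $B=\prod_{i\in I}\End(L_i)$. As $B^F=\Bbbk$, the group $F$ is
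transitive on $I$. So the $L_i$ have a common dimension $s$, and
$|F|=|I|s^2$. The stabilizer $F_i$ of $i$ has order $s^2$. It acts
projectively on $L_i$, with some class
$\alpha_i\in H^2(F_i,\Bbbk^\times)$. This projective representation is
irreducible, since $\End(L_i)^{F_i}\cong B^F=\Bbbk$ and $|F_i|\neq0$ in
$\Bbbk$. By dimensions, the twisted group algebra $\Bbbk^{\alpha_i}F_i$
equals $\End(L_i)$. Now let $Q$ be a subgroup of $F_i$ and let $W'$ be a
projective representation of $Q$ with class $\alpha_i|_Q$. Inducing $W'$
to $F_i$ shows that
\begin{equation}
\label{E4.1.1}\tag{E4.1.1}
s\ \text{ divides }\ [F_i:Q]\dim W'.
\end{equation}

The left $\A$-module $U_0=M\ot_B\bigoplus_iL_i$ contains each simple
$\A$-module exactly once. Therefore every automorphism of $\A$ is induced
by conjugation in $GL(U_0)$. Put
$$m=|F|^2,\qquad U=U_0\ot\Bbbk^m,\qquad
R=\End_K(U)=\prod_{j=1}^t\End(e_jU),$$
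and let $n=\dim e_1U=|I|sm$.

For $h\in H$, let $\sum h^{[1]}\ot h^{[2]}\in\A\ot_K\A$ be the preimage of
$1\ot h$ under the Galois map. The Miyashita--Ulbrich formula
$$r\triangleleft h=\sum h^{[1]}\,r\,h^{[2]}$$
makes $R$, the centralizer of $K$ in $\End(U)$, a right $H$-module algebra
\cite[Section 3]{DT}. This action is faithful. Indeed, $U$ is a faithful
$\A$-module, so $\A\ot_K\A=\bigoplus_j\A e_j\ot e_j\A$ embeds in
$$\bigoplus_j\Hom(e_jU,U)\ot\Hom(U,e_jU)=\Hom(R,\End(U)).$$

Let $\mathbf N\subseteq GL(U)$ be the reduced closed subgroup of elements
that normalize $\A$ and induce colinear automorphisms of it. Such
automorphisms fix $\sum h^{[1]}\ot h^{[2]}$. So the conjugation action of
$\mathbf N$ on $R$ commutes with $H$. The normal subgroup $K^\times$ acts
trivially on $R$. Let $\mathbf N_1$ be the stabilizer of $e_1$, and define
$$\mathbf G=\mathbf N/K^\times,\qquad
\mathbf G_1=\mathbf N_1/K^\times,\qquad
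\widetilde{\mathbf G}_1=\mathbf N_1/\{z\in K^\times\mid ze_1=e_1\}.$$
Then $\widetilde{\mathbf G}_1$ is a central extension of $\mathbf G_1$ by
the group of scalars $\mathbb G_m$. A representation of such an extension
has \emph{weight one} if $\mathbb G_m$ acts by scalar multiplication. The
space $e_1U$ is an example.

\begin{lemma}
\label{lem4.2}
The dimension of every finite dimensional weight one representation $W$ of
$\widetilde{\mathbf G}_1$ is divisible by $n$.
\end{lemma}

\begin{proof}
The group $\Aut_{\A}(U)=\prod_{i\in I}GL_m$ embeds in
$\widetilde{\mathbf G}_1$. Let $\mathbf T=\mathbb G_m^I$ be its center.
For each $f\in F$, use Lemma \ref{lem4.1}(2) to choose
$u_f\in\mathbf N_1\cap(GL(U_0)\ot1)$ inducing $f$ on $B$. Conjugation by
$u_f$ carries the $i$th factor $GL_m$ identically onto the $f(i)$th
factor. By Lemma \ref{lem4.1}(3), in $\widetilde{\mathbf G}_1$ we have
$$u_fu_{f'}=\kappa(f,f')\,u_{ff'}$$
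for a $2$-cocycle $\kappa$ with values in $\mathbf T$. The $i$th
coordinate $\kappa_i$ of $\kappa$, restricted to $F_i$, represents
$\alpha_i$.

Decompose $W$ into weight spaces $W_\chi$ for $\mathbf T$. Here
$\chi\in\mathbb Z^I$ and $\sum_i\chi_i=1$. The $u_f$ permute the weight
spaces. It is enough to prove that $n$ divides $[F:F_\chi]\dim W_\chi$,
where $F_\chi$ is the stabilizer of $\chi$. Every prime factor $\ell$ of
$n$ divides $|F|$, so $\ell\neq p$. Fix such a prime, and let $q$ be the
$\ell$-part of $|F|$. The $\ell$-part of $m$ is $q^2$.

Let $\zeta$ be a primitive root of unity of order $q^2$. In the $j$th
factor $GL_m$ choose $x_j,y_j$ with $x_j^{q^2}=y_j^{q^2}=1$ and
$x_jy_j=\zeta y_jx_j$. On $W_\chi$ they satisfy
$x_jy_j=\zeta^{\chi_j}y_jx_j$. Some $\chi_i$ is prime to $\ell$. For this
$i$, the operators $x_i,y_i$ make $W_\chi$ a module over $M_{q^2}(\Bbbk)$.
Thus
$$W_\chi=\Bbbk^{q^2}\ot W',$$
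and operators commuting with $x_i$ and $y_i$ act through $W'$. It remains
to show that the $\ell$-part of $|I|s$ divides $[F:F_\chi]\dim W'$.

Case 1: $q\nmid\chi_j$ for some $j\neq i$. Taking determinants on $W'$ in
$x_jy_j=\zeta^{\chi_j}y_jx_j$ shows that the order of $\zeta^{\chi_j}$
divides $\dim W'$. This order is a multiple of $q$. Since $|I|s$ divides
$|F|$, we are done.

Case 2: $q\mid\chi_j$ for all $j\neq i$. Then $\chi=\epsilon_i+q\chi'$,
where $\epsilon_i$ is the $i$th basis vector and $\chi'\in\mathbb Z^I$.
The group $F_\chi$ fixes $i$, and so it fixes $\chi'$. Let $Q$ be a Sylow
$\ell$-subgroup of $F_\chi$. The $u_f$ with $f\in Q$ commute with $x_i$
and $y_i$. They act projectively on $W'$ with cocycle
$\chi\circ\kappa=\kappa_i\cdot(\chi'\circ\kappa)^q$. Since $q$ annihilates
$H^2(Q,\Bbbk^\times)$, the class of this cocycle is $\alpha_i|_Q$. By
\eqref{E4.1.1}, $|I|s$ divides $[F:Q]\dim W'$. Finally, $[F:Q]$ and
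$[F:F_\chi]$ have the same $\ell$-part.
\end{proof}

Every linear algebraic group $G$ has a representation containing a dense
invariant open subset $X$ that is the total space of a $G$-torsor
$X\to X/G$. The generic fiber of this map is called a \emph{generic
$G$-torsor}. We use the index formula of Karpenko and Merkurjev.

\begin{theorem}[{\cite[Theorem 4.4 and Remark 4.5]{KM}, \cite[Theorem 6.1]{Me}}]
\label{thm4.3}
Let $1\to\mathbb G_m\to\widetilde G\to G\to1$ be a central extension of
linear algebraic groups, and let $V\neq0$ be a weight one representation
of $\widetilde G$. Twist $\End(V)$ by a generic $G$-torsor. The index of
the resulting central simple algebra is the greatest common divisor of the
dimensions of the weight one representations of $\widetilde G$.
\end{theorem}

\begin{proposition}
\label{pro4.4}
$H$ acts faithfully on a central division algebra of degree $n$.
\end{proposition}

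\begin{proof}
Choose $X\to X/\mathbf G$ as above, and let $D$ be the twist of $R$ by its
generic fiber. The action of $H$ commutes with that of $\mathbf G$, so it
descends to $D$. It is faithful on $D$, as one sees after extending
scalars.

By Lemma \ref{lem4.1}(2), $\mathbf G$ permutes the simple factors of $R$
transitively, and $\mathbf G_1$ is the stabilizer of $\End(e_1U)$. So the
center of $D$ is the function field of $X/\mathbf G_1$. Over this field,
$D$ is the twist of $\End(e_1U)$ by the generic fiber of
$X\to X/\mathbf G_1$, which is a generic $\mathbf G_1$-torsor. Thus $D$ is
central simple of degree $n$. By Theorem \ref{thm4.3} and Lemma
\ref{lem4.2}, its index is $n$, so it is a division algebra. The formula
$h\cdot r=r\triangleleft S(h)$ makes $D^{\rm op}$ a left $H$-module
algebra on which $H$ acts faithfully.
\end{proof}

\begin{proposition}
\label{pro4.5}
The antipode of $H$ satisfies $S^2={\rm id}$.
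\end{proposition}

\begin{proof}
Consider a linear form on $\A$ that is invariant under $\Aut^H(\A)$.
Conjugation by $K^\times$ shows that it vanishes on $e_j\A e_l$ for
$j\neq l$. By Lemma \ref{lem4.1}(2), it is determined by its restriction
to $B$, and this restriction is $F$-invariant. Since $B$ is the regular
representation of $F$, the invariant forms make up a space of dimension at
most one.

Let $\lambda$ be the comodule projection $\A\to K$ followed by the sum of
the coordinates. Both $\lambda$ and the character of $U_0$ are nonzero
invariant forms, so they are proportional. Hence the form $\lambda(ab)$ is
symmetric and nondegenerate. Colinearity of $\lambda$ gives
$$\sum\lambda(a_{(0)}b)\,a_{(1)}=\sum\lambda(ab_{(0)})\,S(b_{(1)}).$$
Applying this identity twice and using symmetry, we obtain
$$\sum\lambda(a_{(0)}b)\,a_{(1)}=\sum\lambda(a_{(0)}b)\,S^2(a_{(1)}).$$
So $S^2$ fixes all matrix coefficients of the comodule $\A$. These span
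$H$ by Lemma \ref{lem4.1}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.4}]
Propositions \ref{pro3.4} and \ref{pro2.4} give (1)$\Rightarrow$(3).
Propositions \ref{pro2.4} and \ref{pro4.4} give (3)$\Rightarrow$(2). The
implication (2)$\Rightarrow$(1) is clear. The last statement is
Proposition \ref{pro4.5}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor0.6}]
We argue as in \cite[Lemma 4.2]{CWZ}. Let $H\subseteq H'$ be a Hopf
subalgebra, and let $J$ be a Hopf ideal of $H$ that annihilates the
domain. Then $H'JH'$ is a Hopf ideal of $H'$ that annihilates the domain,
so $J=0$. Hence $H$ acts inner-faithfully, and Theorems \ref{thm0.2} and
\ref{thm0.4} apply.
\end{proof}

\section{Observations and a question}
\label{sec5}

\begin{observation}
\label{obs5.1}
The first example shows why Theorem \ref{thm0.2} cannot be reduced to the
Hopf-Galois case. The second shows that cosemisimplicity is needed.
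\begin{enumerate}
\item[(1)]
Faithful group actions on division algebras need not be Hopf-Galois in
characteristic $p>0$, as recalled in \cite[Section 3.2]{CE}. For instance,
let $D$ be the quotient division algebra of the Weyl algebra
$\Bbbk\langle x,y\rangle/(xy-yx-1)$. Its center is $Z=\Bbbk(x^p,y^p)$.
Choose distinct $c_1,\dots,c_r\in\Bbbk$. A product
$\prod(y+c_i)^{a_i}$ is central exactly when $p$ divides every $a_i$. So
the conjugations by the $y+c_i$ generate a group
$G\cong(\mathbb Z/p)^r$. The fixed ring is the centralizer $Z(y)$ of $y$.
Hence $[D:D^G]=p$, while $|G|=p^r$ is unbounded. In this example
$\dim_ZC=p^r$, so $\eta$ is not injective when $r\geq2$.
\item[(2)]
Let $\ell\geq3$ be odd and let $q\in\Bbbk$ be a primitive $\ell$th root of
unity. Write $e,f,g$ for the standard generators of
$u_q(\mathfrak{sl}_2)$, with $g$ grouplike,
$\Delta(e)=e\ot1+g\ot e$ and $\Delta(f)=f\ot g^{-1}+1\ot f$. The element
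$y=f+g^{-1}e$ satisfies $\Delta(y)=y\ot g^{-1}+1\ot y$. So
$x\mapsto x\ot g^{-1}+1\ot y$ defines a coaction on $\Bbbk[x]$. Since
$gyg^{-1}=q^{-2}f+q^2g^{-1}e$, the elements $g$ and $y$ generate
$u_q(\mathfrak{sl}_2)$. Thus $u_q(\mathfrak{sl}_2)^*$ acts
inner-faithfully on a domain of PI degree $1$, although it has a simple
comodule of dimension $\ell$.
\end{enumerate}
\end{observation}

Cuadra and Etingof also ask which Hopf algebras act on a central division
algebra of a prescribed degree. For cosemisimple $H$, Proposition
\ref{pro3.4} gives a necessary condition on the degree, and Proposition
\ref{pro4.4} realizes a degree dividing $|F|^3$. We have not tried to
close the gap between the two.

\begin{question}
Let $H$ be group-theoretical. Can the least degree of a central division
algebra with an inner-faithful $H$-action be read off from the admissible
pairs of $H$?
\end{question}

\end{document}
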